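\documentclass[a4paper,orivec]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\UFP}{\mathsf{UFP}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\lvl}{\mathrm{lvl}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\red}{\Vdash}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\dstep}{\Rightarrow}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\letin}[3]{\mathsf{let}\ \langle #1\rangle=#2\ \mathsf{in}\ #3}
\newcommand{\ifz}{\mathsf{ifz}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\live}{\mathrm{live}}
\newcommand{\res}[2]{[#1\Downarrow #2]\,}

\title{The Strength of Strictly Positive\\ Induction and Co-induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
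\institute{}

\begin{document}
\maketitle

\begin{abstract}
Constructive logics of programs use strictly positive inductive and
co-inductive definitions, which may be nested and interleaved. Over
classical arithmetic such definitions are as strong as
$\Pi^1_2$-comprehension. We determine their strength over intuitionistic
arithmetic: they are conservative over finitely iterated accessibility
predicates. For arithmetical sentences this holds level by level, with a
notion of level that ignores the alternation of least and greatest fixed
points. In particular, co-induction alone is conservative over Heyting
arithmetic. We also show that finite and circular proofs with strictly
positive fixed point types both represent exactly the provably total
functions of $\CA1$. The method is parametric reducibility, in a form
where the quantification over saturated sets can be eliminated.
\end{abstract}

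\section{Introduction}
\label{sec:intro}

Specifications of non-terminating computations often combine least and
greatest fixed points. A stream processor, for instance, may read only
finitely many inputs before each output, but may go on producing
outputs forever. The two fixed points are \emph{interleaved}: the inner
one mentions the variable bound by the outer one. Logics designed for
extracting such programs, like that of Berger and Tsuiki~\cite{BT},
allow arbitrary interleaving. They require definitions to be
\emph{strictly positive}, so that the predicate being defined never
occurs in the antecedent of an implication.

The strength of the neighbouring systems is known. Finitely iterated
inductive definitions, without interleaving, have the strength of
$\CA1$, in classical and in intuitionistic logic~\cite{BFPS}. With
interleaving and classical logic one obtains the arithmetic
$\mu$-calculus, which M\"ollerfeld showed to have the far greater
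strength of $\CA2$~\cite{Moe}. Tupailo transferred this to
intuitionistic logic~\cite{Tup}, and Curzi and Das derived from it a
characterization of the functions representable with fixed point
types~\cite{CD}. The transfer uses a double negation translation, which
destroys strict positivity. It therefore leaves open where, between
$\CA1$ and $\CA2$, the strictly positive intuitionistic systems lie;
see the discussions in~\cite{BT,CD}.

We settle this question. Let $\FP$ be Heyting arithmetic $\HA$ with
arbitrary strictly positive least and greatest fixed points. We divide
it into levels $\FP_n$ by counting how deeply inductive definitions are
nested \emph{through antecedents}. Let $\ACC_n$ be the fragment of
$\FP_n$ whose only fixed points are accessibility predicates. We prove
the following.
\begin{enumerate}
\item $\FP_n$ and $\ACC_n$ prove the same arithmetical sentences. Hence
  $\FP_n$ has the same $\Pi^0_2$ theorems as the classical theory
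  $\ID_n$ of $n$ times iterated inductive definitions, and $\FP$ has
  the same $\Pi^0_2$ theorems as $\CA1$.
\item The case $n=0$ says that iterated strictly positive co-induction
  is conservative over $\HA$. This strengthens Arai's
  theorem~\cite{Arai}, which concerns fixed points with no extremality
  axiom.
\item The numerical functions representable with strictly positive
  inductive and co-inductive types are the provably total functions of
  $\CA1$, whether one uses (co-)iterators or circular proofs.
\end{enumerate}
The lower bounds come from the literature; our contribution is the
matching upper bounds. Every formula of the arithmetic $\mu$-calculus in
negation normal form has level at most $1$. So adding excluded middle to
$\FP_1$ raises its strength from that of $\ID_1$ to that of $\CA2$.

The method comes from Tiu and Momigliano's cut elimination proof for a
logic with stratified definitions~\cite{TM}. They make reducibility
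\emph{parametric} in the predicate being defined, and they justify a
co-inductive inference by a \emph{saturated set}, that is, a post-fixed
point of the resulting operator. We use this construction to measure
strength. A reducible program resolves every disjunction and existential
quantifier itself, so the operator only says that all successors of a
program belong to the parameter. If a program lies in any saturated set,
then the programs reachable from it already form one, and no
quantification over sets is needed. A least fixed point imposes the
additional condition that the successor relation be well-founded. This
condition does not mention the parameters of the enclosing fixed points,
and that is why interleaving adds no strength.

Section~\ref{sec:logic} defines the theories, and Section~\ref{sec:ex}
illustrates the argument. Section~\ref{sec:univ} eliminates the fixed
points of operators of the special form just described.
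Section~\ref{sec:cons} develops reducibility and proves conservativity.
Section~\ref{sec:types} treats types and circular proofs.
Sections~\ref{sec:rel} and~\ref{sec:conc} discuss related and future
work.

\section{The Logic $\FP$}
\label{sec:logic}

\subsection{Formulas and axioms}

Number terms $s,t$ are those of $\HA$, with symbols for the primitive
recursive functions. Predicate variables $X,Y,Z$ have fixed arities.
Formulas are given by
\[
A,B ::= s=t \mid X\vec t \mid A\land B \mid A\lor B \mid A\supset B \mid
\forall x.B \mid \exists x.B \mid (\mu X\vec x.B)\,\vec t \mid
(\nu X\vec x.B)\,\vec t .
\]
A formula is \emph{proper} if it has no free predicate variable. We
impose strict positivity by requiring that \emph{the antecedent of every
implication be proper}. The body of a fixed point may have free number
and predicate variables other than $\vec x$ and $X$. We write $\bot$ for
$0=1$, $\top$ for $0=0$, and $\kappa$ for either $\mu$ or $\nu$. A
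proper formula without fixed points is \emph{arithmetical}.

A \emph{predicate} is an abstraction $S=\lambda\vec x.A$ with $A$
proper. We write $B[S]$ for the capture-avoiding substitution of $S$ for
$X$ in $B$, and $S\subseteq S'$ for $\forall\vec x.\,S\vec x\supset
S'\vec x$. A body $B[S]$ is also regarded as a predicate of $\vec x$.

The theory $\FP$ is formulated in intuitionistic logic over the proper
formulas. It has the axioms of $\HA$, with induction for all proper
formulas. For proper $F=\mu X\vec x.B$ and $G=\nu X\vec x.B$ and every
predicate $S$, it also has
\[
\begin{array}{ll@{\qquad\qquad}ll}
(\mu1) & B[F]\subseteq F, & (\mu2) & (B[S]\subseteq S)\supset(F\subseteq S),\\
(\nu1) & G\subseteq B[G], & (\nu2) & (S\subseteq B[S])\supset(S\subseteq G).
\end{array}
\]

\subsection{Levels and fragments}

\begin{definition}
The \emph{level} $\lvl(B)$ and the \emph{guard level} $\gl(B)$ are
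defined simultaneously. Both are $0$ for $s=t$ and for $X\vec t$. We put
\[
\lvl((\mu X\vec x.B)\,\vec t)=\max(\lvl(B),\,1+\gl(B)).
\]
The level of any other compound formula is the maximum level of its
immediate subformulas. The guard level of a proper formula is $0$. For
an improper implication, $\gl(A\supset B)=\max(\lvl(A),\gl(B))$. The
guard level of any other improper compound formula is the maximum guard
level of its immediate subformulas.
\end{definition}

Thus the formulas of level $0$ are those without $\mu$. An induction on
$B$ shows that, for every predicate $S$,
\begin{equation}
\label{eq:lvl}
\gl(B[S])\le\gl(B), \qquad \lvl(B[S])\le\max(\lvl(B),\lvl(S)).
\end{equation}

\begin{definition}
A formula is \emph{universal} if all its subformulas of the form
$A\lor B$ or $\exists x.B$ are proper. An \emph{accessibility formula}
is a proper formula all of whose fixed points have the form
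\[
\Acc_R=\mu X\vec x.\,\forall\vec y.\,R(\vec x,\vec y)\supset X\vec y .
\]
The theory $\FP_n$ is the restriction of $\FP$ to formulas of level at
most $n$. Its further restrictions to universal formulas and to
accessibility formulas are $\UFP_n$ and $\ACC_n$. We drop the subscript
for the union over all $n$.
\end{definition}

We have $\ACC_n\subseteq\UFP_n\subseteq\FP_n$ and $\ACC_0=\HA$.
By~(\ref{eq:lvl}), each fragment contains the fixed point axioms for
all invariants $S$ in its language.

\begin{lemma}
\label{lm:fix}
Each of these theories proves $F\vec x\leftrightarrow B[F]$ and
$G\vec x\leftrightarrow B[G]$ for the fixed points in its language.
\end{lemma}
\begin{proof}
By induction on $B$, the inclusions $\vec P\subseteq\vec Q$ imply
$B[\vec P]\subseteq B[\vec Q]$. For a subformula $\mu Y\vec y.D$, the
induction hypothesis and $(\mu1)$ make $\mu Y\vec y.D[\vec Q]$ a
pre-fixed point of $D[\vec P]$, and $(\mu2)$ applies. The case of $\nu$
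is dual. Now use $(\mu2)$ with $S=B[F]$ and $(\nu2)$ with $S=B[G]$. \qed
\end{proof}

Recall that $\ID_0$ is Peano arithmetic, and that $\ID_{n+1}$ extends
$\ID_n$ with least fixed points of the positive operators written in the
language of $\ID_n$. Their union is $\ID_{<\omega}$. Let $\ID^i_n$ be
the version with intuitionistic logic and strictly positive operators.
Then $\ID^i_n$ is contained in $\FP_n$. Also $\ACC_n$ is contained in
$\ID_n$, once number parameters are made into arguments. We use two
published results.

\begin{fact}[\cite{BFPS}; see also \cite{AT}]
\label{f:id}
$\ID_n$ and $\ID^i_n$ prove the same $\Pi^0_2$ sentences. So do
$\ID_{<\omega}$ and $\CA1$.
\end{fact}

\begin{fact}[\cite{Moe}; see also \cite{CD}]
\label{f:moe}
Peano arithmetic with arbitrarily interleaved positive least and
greatest fixed points proves the same arithmetical sentences as $\CA2$.
\end{fact}

\section{Examples}
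\label{sec:ex}

Let $T(x,y)$ be an arithmetical transition relation. For any relation
$R$, we write $R^*$ for its reflexive and transitive closure, defined by
means of coded finite sequences.

\paragraph{Fairness.}
Let $P$ be decidable. The property that every infinite run visits $P$
infinitely often is expressed by
\[
\nu Xx.\,\bigl(\mu Yx.\,\forall y.\,T(x,y)\supset
  (Py\supset Xy)\land(\lnot Py\supset Yy)\bigr)\,x .
\]
This predicate is universal and has level $1$. It holds at $x$ exactly
when $\forall y.\,T^*(x,y)\supset\Acc_R\,y$, where $R(x,y)$ is
$T(x,y)\land\lnot Py$. The interleaving has disappeared.
Section~\ref{sec:univ} does the same for every universal formula.

\paragraph{Divergence.}
The predicate $\nu Xx.\,\exists y.\,T(x,y)\land Xy$ has level $0$ and is
not universal. It can be $\Sigma^1_1$-complete, so in general it has no
arithmetical definition. A constructive proof of it, however, provides a
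program that returns a successor $y$ together with another such program.
To say that the program is correct is to say that it behaves properly
after any finite number of requests. That statement is arithmetical.

\paragraph{Games.}
Winning regions of parity games are expressed by alternating $\mu$ and
$\nu$ over bodies that contain both quantifiers. Classically, each
further alternation defines new sets~\cite{Lub}. All these formulas have
level at most $1$. A program for such a formula fixes the moves of one
player, and what remains to be said about the program is universal.
Section~\ref{sec:cons} carries out this step in general.

\section{Properties of universal formulas}
\label{sec:univ}

\subsection{Conjunctive operators}

\begin{lemma}
\label{lm:conj}
Let $H$ and $R$ be formulas of $\ACC_n$. Put
\[
\Phi(P)\,\vec x = H(\vec x)\land\forall\vec y.\,R(\vec x,\vec y)\supset P\vec y,
\qquad
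G\vec x = \forall\vec y.\,R^*(\vec x,\vec y)\supset H(\vec y),
\qquad
F\vec x = G\vec x\land\Acc_R\,\vec x .
\]
Then $\ACC_n$ proves $(\nu1)$ and $(\nu2)$ for $G$ and $\Phi$. If
$\lvl(R)<n$, it also proves $(\mu1)$ and $(\mu2)$ for $F$ and $\Phi$.
\end{lemma}
\begin{proof}
A finite $R$-path either is empty or has a first step. Hence $G$ and
$\Phi(G)$ are equivalent. If $S\subseteq\Phi(S)$, then $S$ is preserved
along $R$-paths, by induction on their length. Since $S\subseteq H$, it
follows that $S\subseteq G$.

If $\Phi(F)\,\vec x$ holds, then $\Phi(G)\,\vec x$ holds and all
successors of $\vec x$ are accessible. Hence $F\vec x$. Finally, assume
$\Phi(S)\subseteq S$. We prove $G\vec x\supset S\vec x$ by induction on
$\Acc_R\,\vec x$. From $G\vec x$ we obtain $H(\vec x)$, and $G\vec y$
for each successor $\vec y$. The induction hypothesis gives $S\vec y$
for these $\vec y$. So $\Phi(S)\,\vec x$ holds, and therefore
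$S\vec x$. \qed
\end{proof}

\subsection{Shapes and positions}

\begin{definition}
To a universal formula $B$ we assign accessibility formulas $B^\circ$,
its \emph{shape}, and $B^Z(\vec z)$, its \emph{positions} for the
predicate variable $Z$. The variables $\vec z$ are fresh. If $Z$ is not
free in $B$, then $B^Z=\bot$. All other cases are given by the following
table, in which $R(\vec x,\vec y)$ stands for $B^X(\vec y)$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{formula} & \text{shape} & \text{positions for } Z\\ \hline
s=t & s=t & \\
A\lor B & A^\circ\lor B^\circ & \\
\exists x.B & \exists x.B^\circ & \\
Z\vec t & \top & \vec z=\vec t\\
A\land B & A^\circ\land B^\circ & A^Z\lor B^Z\\
A\supset B & A^\circ\supset B^\circ & A^\circ\land B^Z\\
\forall x.B & \forall x.B^\circ & \exists x.B^Z\\
(\nu X\vec x.B)\,\vec t & \forall\vec x.\,R^*(\vec t,\vec x)\supset B^\circ
  & \exists\vec x.\,R^*(\vec t,\vec x)\land B^Z\\
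(\mu X\vec x.B)\,\vec t & (\forall\vec x.\,R^*(\vec t,\vec x)\supset B^\circ)\land\Acc_R\,\vec t
  & \exists\vec x.\,R^*(\vec t,\vec x)\land B^Z
\end{array}
\]
Given a predicate $P_Z$ for each free predicate variable $Z$ of $B$, we
put
\[
B^\bullet[\vec P]\;=\;B^\circ\land\bigwedge_Z\forall\vec z.\,
  B^Z(\vec z)\supset P_Z\,\vec z .
\]
For proper $B$ this is just $B^\circ$.
\end{definition}

\begin{lemma}
\label{lm:shape}
Let $B$ be universal of level at most $n$, and let $\vec P$ be
predicates of $\ACC_n$.
\begin{enumerate}
\item $\lvl(B^Z)\le\gl(B)$ and $\lvl(B^\circ)\le\lvl(B)$.
\item Provably in $\ACC_n$, the translation $(\cdot)^\bullet[\vec P]$
  sends $Z\vec t$ to $P_Z\,\vec t$ and commutes with the connectives and
  quantifiers. It sends $\mu X\vec x.D$ and $\nu X\vec x.D$ to
  predicates that satisfy the corresponding axioms for the operator
  $S\mapsto D^\bullet[\vec P,S]$.
\item For every predicate $S$ of $\UFP_n$, the theory $\ACC_n$ proves
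  $(B[S])^\bullet[\vec P]\leftrightarrow B^\bullet[\vec P,S^\circ]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is an induction on $B$. A shape enters a position formula only as
the antecedent of an improper implication, and its level is then counted
by $\gl$. The only new fixed point is $\Acc_R$ in the last row, where
$\lvl(R)$ is at most the guard level of the body.

In (2), the cases $\land$, $\supset$ and $\forall$ follow from the
intuitionistic laws for an implication whose antecedent is,
respectively, a disjunction, a conjunction and an existential formula.
The cases $\lor$ and $\exists$ hold by definition, as these formulas are
proper. For a fixed point, $S\mapsto D^\bullet[\vec P,S]$ is the
operator $\Phi$ of Lemma~\ref{lm:conj}, with $R=D^X$ and
\[
H=D^\circ\land\bigwedge_{Z\neq X}\forall\vec z.\,D^Z(\vec z)\supset P_Z\,\vec z .
\]
Distributing $\forall\vec x.\,R^*(\vec t,\vec x)\supset(\cdot)$ over
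this conjunction shows that the translations of the two fixed points are
equivalent to $G$ and $F$. In the case of $\mu$ we have $\lvl(R)<n$
by~(1).

(3) follows from (2) by induction on $B$, for all $\vec P$ at once. At a
fixed point, the two sides are both least, or both greatest, fixed
points of provably equivalent operators. Each is then included in the
other. \qed
\end{proof}

\begin{proposition}
\label{pr:univ}
$\UFP_n$ is conservative over $\ACC_n$.
\end{proposition}
\begin{proof}
On proper formulas, $(\cdot)^\circ$ commutes with the connectives, the
quantifiers and the substitution of number terms. It therefore preserves
the logical rules and the axioms of $\HA$, including induction. By
Lemma~\ref{lm:shape}(2) and~(3), it sends the fixed point axioms to
theorems of $\ACC_n$. If $A$ is a formula of $\ACC_n$, then
$A^\circ\leftrightarrow A$ is provable by induction on $A$, again using
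the uniqueness of least fixed points. \qed
\end{proof}

\section{Conservativity for $\FP$}
\label{sec:cons}

We now reduce $\FP_n$ to $\UFP_n$. From a proof we extract a program and
show that it is reducible. To recover an arbitrary arithmetical
conclusion, we need true arithmetical antecedents to have reducible
programs, even when their witnesses are not computable. We therefore let
programs obtain witnesses from non-deterministic oracles.

\subsection{Reduction}

Fix finitely many accessibility formulas $O_j(\vec x,y)$, with all free
variables shown, called the \emph{oracles}. Fix also a finite set of
function symbols that includes the predecessor. Programs have program
variables $u,v$ and number variables $x,y$:
\[
a,b ::= u \mid \lambda u.a \mid a\,b \mid \lambda x.a \mid a\,t \mid
\pair ta \mid \letin{x,u}{a}{b} \mid \ifz(t,a,b) \mid \varepsilon_j(\vec t\,).
\]
Closed number terms are identified with their values. Evaluation
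contexts are given by
\[
E::=[\,]\mid E\,b\mid E\,t\mid\letin{x,u}{E}{b}.
\]
Reduction of closed programs is the closure of the following rules under
evaluation contexts:
\[
\begin{array}{r@{\;\step\;}l@{\qquad}r@{\;\step\;}l}
(\lambda u.a)\,b & a[b/u] & \ifz(0,a,b) & a\\
(\lambda x.a)\,m & a[m/x] & \ifz(m+1,a,b) & b\\
\letin{x,u}{\pair ma}{b} & b[m/x,a/u] &
\varepsilon_j(\vec k) & \pair m{\lambda u.u}\quad\text{if }O_j(\vec k,m).
\end{array}
\]
A closed program has at most one decomposition into an evaluation
context and a redex, and a pair has no reduct. We write $a\dstep a'$ if
$a$ reduces to $a'$ in zero or more steps without using the oracle rule.
Such steps are deterministic. By means of Turing's fixed point
combinator we may define programs by recursion equations
$f\,\vec v\dstep b$, where $b$ may contain $f$.

We arithmetize this syntax. In formulas, $a,b,c,\dots$ range over codes
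of closed programs, and a program with free variables stands for the
code of its instance. The relation $\step^*$ is expressed by an
accessibility formula, which is arithmetical if the oracles are.

\paragraph{Convention.}
Lemmas~\ref{lm:exp}--\ref{lm:self} assert provability. If the oracles
are arithmetical and the given formulas have level at most $n$, they
assert provability in $\UFP_n$. For arbitrary oracles they assert
provability in $\UFP$. Parameters $\vec P,\vec Q$ are predicates of the
theory in question.

\begin{definition}
A program is \emph{live} if each of its reducts can still reach a pair:
\[
\live(a)\;=\;\forall a'.\,a\step^*a'\supset\exists x,b.\;a'\step^*\pair xb .
\]
For a formula $\varphi(x,b)$ we put
\[
\res a{x,b}\varphi\;=\;\live(a)\land\forall x,b.\;a\step^*\pair xb\supset\varphi .
\]
\end{definition}

A live program has at least one result, though it may also have infinite
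reduction sequences. Requiring all reduction sequences to terminate
would need an accessibility predicate and would raise the level.

\subsection{Parametric reducibility}

\begin{definition}
To each predicate variable $X$ associate a variable $X'$ with one more
argument. The formula $a\red B$, read ``$a$ is \emph{reducible} at
$B$'', is defined as follows.
\[
\begin{array}{l@{\quad=\quad}l}
a\red s=t & s=t\\
a\red X\vec t & X'(a,\vec t\,)\\
a\red A\land B & (a\,0\red A)\land(a\,1\red B)\\
a\red A\supset B & \forall b.\,(b\red A)\supset(a\,b\red B)\\
a\red\forall x.B & \forall x.\,(a\,x\red B)\\
a\red\exists x.B & \res a{x,b}(b\red B)\\
a\red A\lor B & \res a{x,b}\bigl((x=0\supset b\red A)\land(x\ne0\supset b\red B)\bigr)\\
a\red(\kappa X\vec x.B)\,\vec t &
  \bigl(\kappa X'c\,\vec x.\ \res c{z,b}(b\red B)\bigr)(a,\vec t\,)
  \qquad(z\text{ fresh}).
\end{array}
\]
We write $a\red_{\vec P}B$ for the result of substituting the parameters
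$\vec P$ for the free variables $\vec X'$.
\end{definition}

The post-fixed points of the operator in the last clause are our
counterpart of the saturated sets of~\cite{TM}.

The formula $a\red B$ is always universal, because its disjunctions and
existential quantifiers all lie inside the proper formulas $\live$ and
$\step^*$. It is proper exactly when $B$ is. If the oracles are
arithmetical, an induction on $B$ shows that its level and guard level
are at most those of $B$, since each added antecedent has level $0$.
Finally, for a predicate $S$ let $S^r(a,\vec x)$ be $a\red S\vec x$. The
definition commutes with substitution:
\begin{equation}
\label{eq:subst}
a\red B[S]\quad\text{is the formula}\quad a\red_{S^r}B .
\end{equation}

We call a predicate $Q(a,\vec x)$ \emph{stable} if $a\dstep a'$ and
$Q(a',\vec x)$ imply $Q(a,\vec x)$.

\begin{lemma}[Expansion]
\label{lm:exp}
\begin{enumerate}
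\item Let $Q(a)$ be $\res a{y,e}\varphi$, where $a$ is not free in
  $\varphi$, or let it be $a\red_{\vec Q}B$ with $\vec Q$ stable. Then
  $Q$ is stable.
\item Let $Q(a)$ be $\res a{y,e}\varphi$ as above, or let it be
  $a\red A$ with $A$ proper. Then
  \[
  \res c{x,d}Q(E[b[d/u]])\quad\text{implies}\quad Q(E[\letin{x,u}cb]).
  \]
\end{enumerate}
\end{lemma}
\begin{proof}
First let $Q(a)$ be $\res a{y,e}\varphi$. If $a$ makes a deterministic
step to $a'$, then $a$ is not a pair, and its reducts are $a$ and the
reducts of $a'$. This gives (1).

For (2), an induction on the length of a reduction shows that every
reduct of $E[\letin{x,u}cb]$ is of one of two kinds:
\begin{itemize}
\item a program $E[\letin{x,u}{c'}b]$ with $c\step^*c'$; or
\item a reduct of $E[b[m/x,d/u]]$, where $c\step^*\pair md$.
\end{itemize}
As $c$ is live, a reduct of the first kind reduces to one of the second
kind. A reduct of the second kind reaches a pair, by assumption. Every
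pair reached is of the second kind, and so satisfies $\varphi$.

The statements about reducibility follow by induction on the formula.
The case just treated covers $\lor$ and $\exists$. By
Lemma~\ref{lm:fix} it also covers fixed points, with no appeal to the
induction hypothesis. For $\land$, $\supset$ and $\forall$, extend the
evaluation context by one argument. A predicate variable occurs only in
(1), where stability is assumed. For an equation, (1) is trivial, and
(2) holds because $c$ has at least one result. \qed
\end{proof}

\subsection{Reducibility of unfolded programs}

The next construction plays the role of the unfolding of derivations
in~\cite{TM}. It has to pass through inner fixed points as well.

\begin{definition}
Let the free predicate variables of $B$ be among $X_1,\dots,X_k$, and
let $\vec f=f_1,\dots,f_k$ be programs. We define $\map_B(\vec f;a)$ as
follows, omitting $\vec f$ where it is unchanged.
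\[
\begin{array}{l@{\;=\;}l}
\map_{s=t}(a) & a\\
\map_{X_i\vec t}(a) & f_i\,\vec t\,a\\
\map_{A\land B}(a) & \lambda x.\,\ifz(x,\map_A(a\,0),\map_B(a\,1))\\
\map_{A\supset B}(a) & \lambda u.\,\map_B(a\,u)\\
\map_{\forall x.B}(a) & \lambda x.\,\map_B(a\,x)\\
\map_{\exists x.B}(a) & \letin{x,u}a{\pair x{\map_B(u)}}\\
\map_{A\lor B}(a) & \letin{x,u}a{\pair x{\ifz(x,\map_A(u),\map_B(u))}}\\
\map_{(\kappa Y\vec y.D)\vec t}(a) & g\,\vec t\,a .
\end{array}
\]
In the last clause, $g$ is defined by
$g\,\vec y\,v\dstep\letin{z,u}v{\pair z{\map_D(\vec f,g;u)}}$.
\end{definition}

We say that $f$ \emph{sends} $P$ to $Q$ if $P(a,\vec x)$ implies
$Q(f\,\vec x\,a,\vec x)$ for all $a$ and $\vec x$.

\begin{lemma}[Unfolding]
\label{lm:map}
Suppose that each $Q_i$ is stable and that $f_i$ sends $P_i$ to $Q_i$.
Then $a\red_{\vec P}B$ implies $\map_B(\vec f;a)\red_{\vec Q}B$.
\end{lemma}
\begin{proof}
By induction on $B$, for all parameters. The atomic cases are immediate.
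For $\land$, $\supset$ and $\forall$, apply the program to an argument,
and use the induction hypothesis and Lemma~\ref{lm:exp}(1). Here the
antecedent of an implication is proper, so its reducible programs are
the same under $\vec P$ and $\vec Q$. For $\lor$ and $\exists$, apply
the induction hypothesis to each result of $a$, and use both parts of
Lemma~\ref{lm:exp}.

Let $B$ be $(\kappa Y\vec y.D)\,\vec t$. Write $K_P$ and $K_Q$ for the
reducibility predicates of $\kappa Y\vec y.D$ under $\vec P$ and
$\vec Q$. Suppose that $Q'$ is stable and that $g$ sends $P'$ to $Q'$.
The induction hypothesis for $D$ and Lemma~\ref{lm:exp} give
\begin{equation}
\label{eq:map}
\res a{z,b}(b\red_{\vec P,P'}D)\;\supset\;
\res{g\,\vec y\,a}{z,b}(b\red_{\vec Q,Q'}D).
\end{equation}

If $\kappa=\mu$, take $Q'=K_Q$ and
$P'(a,\vec y)=K_Q(g\,\vec y\,a,\vec y)$. Then $Q'$ is stable by
Lemma~\ref{lm:exp}, and $g$ sends $P'$ to $Q'$ by definition.
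By~(\ref{eq:map}) and $(\mu1)$, $P'$ is a pre-fixed point of the
operator that defines $K_P$. Hence $K_P\subseteq P'$.

If $\kappa=\nu$, take $P'=K_P$ and
\[
Q'(c,\vec y)=\exists a.\,K_P(a,\vec y)\land c\dstep g\,\vec y\,a .
\]
Again $Q'$ is stable and $g$ sends $P'$ to $Q'$. By $(\nu1)$,
(\ref{eq:map}) and Lemma~\ref{lm:exp}(1), $Q'$ is a post-fixed point of
the operator that defines $K_Q$. Hence $Q'\subseteq K_Q$.

In both cases $g$ sends $K_P$ to $K_Q$, as required. The invariants used
are proper and universal, and by~(\ref{eq:lvl}) they respect the bound
on the level. \qed
\end{proof}

\subsection{Conservativity}

\begin{lemma}
\label{lm:sound}
From a natural deduction proof in $\FP$ of $A$ from $A_1,\dots,A_k$,
which uses only the fixed function symbols, one obtains a program
$a(\vec u)$ such that $\bigwedge_i(u_i\red A_i)$ implies
$a(\vec u)\red A$.
\end{lemma}
\begin{proof}
By induction on the proof. Implication and universal quantification are
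interpreted by abstraction and application. Conjunction is interpreted
by $\lambda x.\ifz(x,a,b)$ and by application to $0$ and $1$. These
cases use Lemma~\ref{lm:exp}(1). The introductions of $\lor$ and
$\exists$ are interpreted by pairs. Their eliminations are interpreted
by $\mathsf{let}$, followed by $\ifz$ in the case of $\lor$, and they
use Lemma~\ref{lm:exp}(2).

Any program serves for $\bot$-elimination, since $a\red\bot$ is $\bot$.
Any program also serves for reflexivity and for the quantifier-free
axioms of $\HA$. The program $\lambda u.\lambda v.v$ serves for
$s=t\supset A(s)\supset A(t)$. For the induction axiom define
\[
r\,u\,v\,x\dstep\ifz\bigl(x,\;u,\;v\,(x-1)\,(r\,u\,v\,(x-1))\bigr).
\]
If $u$ and $v$ are reducible at the base and the step, then
$r\,u\,v\,x\red A(x)$ by induction on $x$.

It remains to treat the fixed point axioms. By~(\ref{eq:subst}) and
Lemma~\ref{lm:exp}, the program $\lambda\vec x.\lambda u.\pair0u$ is
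reducible at $(\mu1)$, and $\lambda\vec x.\lambda v.\letin{z,u}vu$ is
reducible at $(\nu1)$.

For $(\mu2)$ define
\[
\mathsf{it}\,h\,\vec x\,v\dstep
\letin{z,u}v{h\,\vec x\,(\map_B(\mathsf{it}\,h;u))} .
\]
Assume $h\red B[S]\subseteq S$, and let $P(a,\vec x)$ be
$\mathsf{it}\,h\,\vec x\,a\red S\vec x$. Then $\mathsf{it}\,h$ sends $P$
to the stable predicate $S^r$. Suppose $\res a{z,b}(b\red_PB)$. For each
result $\pair zb$ of $a$, Lemma~\ref{lm:map} and~(\ref{eq:subst}) give
$\map_B(\mathsf{it}\,h;b)\red B[S]$. Applying $h\,\vec x$ yields a
program reducible at $S\vec x$. By Lemma~\ref{lm:exp}, $P(a,\vec x)$
holds. Thus $P$ is a pre-fixed point, and $F^r\subseteq P$. This says
that $\mathsf{it}\,h\red F\subseteq S$.

For $(\nu2)$ define
\[
\mathsf{co}\,h\,\vec x\,v\dstep\pair0{\map_B(\mathsf{co}\,h;\,h\,\vec x\,v)} .
\]
Assume $h\red S\subseteq B[S]$, and put
\[
Q(c,\vec x)=\exists a.\,(a\red S\vec x)\land c\dstep\mathsf{co}\,h\,\vec x\,a .
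\]
Then $Q$ is stable, and $\mathsf{co}\,h$ sends $S^r$ to $Q$. Suppose
$Q(c,\vec x)$, with witness $a$. Then $h\,\vec x\,a\red_{S^r}B$, so
Lemma~\ref{lm:map} gives $\map_B(\mathsf{co}\,h;h\,\vec x\,a)\red_QB$.
Hence $\res c{z,b}(b\red_QB)$. Thus $Q$ is saturated, and
$Q\subseteq G^r$. It follows that $\mathsf{co}\,h\red S\subseteq G$. \qed
\end{proof}

The \emph{oracles of} an accessibility sentence $A_0$ are the formulas
$B(\vec x,y)$, for its subformulas $\exists y.B$, and the formulas
$(y=0\land A)\lor(y=1\land B)$, for its subformulas $A\lor B$.
Subformulas of the relation $R$ in $\Acc_R$ are included.

\begin{lemma}
\label{lm:self}
Take the oracles of $A_0$. For each subformula $A$ of $A_0$ without free
predicate variables there is a program $c_A$ such that
\[
\text{\rm(i)}\quad A\supset(c_A\red A),\qquad\qquad
\text{\rm(ii)}\quad(a\red A)\supset A .
\]
\end{lemma}
\begin{proof}
Let $\varepsilon(\vec x)$ call the oracle of the formula at hand, and
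define $w$ by $w\dstep\pair0{\lambda\vec y.\lambda u.w}$. Put
\[
\begin{array}{l@{\qquad}l}
c_{s=t}=\lambda u.u, & c_{A\land B}=\lambda x.\ifz(x,c_A,c_B),\\
c_{A\supset B}=\lambda u.c_B, &
c_{\exists y.B}=\letin{y,u}{\varepsilon(\vec x)}{\pair y{c_B}},\\
c_{\forall x.B}=\lambda x.c_B, &
c_{A\lor B}=\letin{y,u}{\varepsilon(\vec x)}{\pair y{\ifz(y,c_A,c_B)}},\\
c_{\Acc_R\vec t}=w .
\end{array}
\]
We prove (i) and (ii) together by induction on $A$. Equations, $\land$
and $\forall$ are immediate from Lemma~\ref{lm:exp}(1). For an
implication, each claim uses the other claim for the antecedent.

If $\exists y.B$ holds, then $\varepsilon(\vec x)$ is live and each of
its results supplies a witness. So (i) follows from the induction
hypothesis and Lemma~\ref{lm:exp}(2). If $a\red\exists y.B$, then $a$ is
live, so it has a result $\pair yb$, and $b\red B$. This gives (ii).
Disjunction is treated in the same way.

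For $\Acc_R$ we prove (i) by induction on accessibility. Assume that
$w\red\Acc_R\,\vec y$ whenever $R(\vec x,\vec y)$. By (ii) for $R$, this
holds whenever some $b$ is reducible at $R(\vec x,\vec y)$. Hence
$\lambda\vec y.\lambda u.w$ is reducible at
$\forall\vec y.\,R(\vec x,\vec y)\supset\Acc_R\,\vec y$, and so
$w\red\Acc_R\,\vec x$.

For (ii) we apply $(\mu2)$ to $\Acc_R^r$, with the invariant
$\lambda a\,\vec x.\,\Acc_R\,\vec x$. Since a live program has a result,
the hypothesis of the induction step gives $\Acc_R\,\vec y$ whenever
some $b$ is reducible at $R(\vec x,\vec y)$. By (i) for $R$, this covers
all successors of $\vec x$. Hence $\Acc_R\,\vec x$. \qed
\end{proof}

\begin{theorem}
\label{th:main}
For every $n\ge0$, the theories $\FP_n$ and $\ACC_n$ prove the same
arithmetical sentences. Moreover, $\FP$ is conservative over $\ACC$ for
all sentences of $\ACC$.
\end{theorem}
\begin{proof}
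Let $A_0$ be an arithmetical sentence proved in $\FP_n$. Fix the
function symbols of the proof and the oracles of $A_0$, which are
arithmetical. By Lemma~\ref{lm:sound}, $\UFP_n$ proves $a\red A_0$ for
some program $a$. By Lemma~\ref{lm:self}(ii), it proves $A_0$. By
Proposition~\ref{pr:univ}, so does $\ACC_n$. For an arbitrary sentence
$A_0$ of $\ACC$, the same argument goes through $\UFP$. \qed
\end{proof}

\begin{corollary}
\label{co:co}
Heyting arithmetic with arbitrarily nested strictly positive
co-inductive definitions is conservative over $\HA$. This remains true
if any set of arithmetical sentences is added to both theories.
\end{corollary}
\begin{proof}
Take $n=0$. The second claim follows by the deduction theorem. \qed
\end{proof}

\begin{corollary}
\label{co:strength}
$\FP_n$ and $\ID_n$ prove the same $\Pi^0_2$ sentences, and so do $\FP$
and $\CA1$. In contrast, $\FP_1$ with excluded middle proves the same
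arithmetical sentences as $\CA2$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{th:main}, Fact~\ref{f:id} and
the inclusions $\ID^i_n\subseteq\FP_n$ and $\ACC_n\subseteq\ID_n$.
Classically, negations can be pushed down to equations by exchanging
$\mu$ and $\nu$. The resulting formulas have level at most $1$, so
Fact~\ref{f:moe} gives the second claim. \qed
\end{proof}

\section{Strictly positive types}
\label{sec:types}

\subsection{Finite and circular derivations}

Types are the propositional formulas of $\FP$, written
\[
\sigma,\tau::=1\mid X\mid\sigma\times\tau\mid\sigma+\tau\mid
\sigma\to\tau\mid\mu X.\tau\mid\nu X.\tau .
\]
Here $1$ stands for $\top$, and the domain of each arrow is closed. In
this section there are no oracles, so reduction is deterministic.

Let $N=\mu X.1+X$, with numerals
$\underline0=\pair0{\pair0{\lambda u.u}}$ and
$\underline{m+1}=\pair0{\pair1{\underline m}}$. Suppose that
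$a\dstep\pair zb$ and $b\dstep\pair xc$. We say that $a$ \emph{denotes}
$0$ if $x=0$, and that it denotes $m+1$ if $x\ne0$ and $c$ denotes $m$.
This relation is $\Sigma^0_1$, and a program denotes at most one number.
A program $p$ \emph{represents} $f$ if $p\,\underline m$ denotes $f(m)$
for all $m$.

A \emph{finite derivation} is a proof in propositional intuitionistic
logic with the four fixed point axioms. Its program is the one given by
Lemma~\ref{lm:sound}. This is the call-by-name reading of the simply
typed $\lambda$-calculus with iterators and co-iterators.

A \emph{circular derivation} is a finite rooted graph of sequents
$\sigma_1,\dots,\sigma_k\vdash\tau$ of closed types. Each node is the
conclusion of a rule of the intuitionistic sequent calculus, or of a
rule $\kappa L$ or $\kappa R$ that unfolds $\kappa X.\tau$ to
$\tau[\kappa X.\tau]$. Each node has a program $p$, which takes one
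argument for each hypothesis. These programs are defined by simultaneous
recursion. Below, $q$ and $q'$ are the programs of the premises, $c$ is
the argument for the principal hypothesis, and $i\in\{0,1\}$.
\[
\begin{array}{ll@{\qquad}ll}
\mathit{id} & p\,c\dstep c &
\mathit{cut} & p\,\vec a\dstep q'\,\vec a\,(q\,\vec a)\\
{\times}R & p\,\vec a\dstep\lambda x.\ifz(x,q\,\vec a,q'\,\vec a) &
{\times}L_i & p\,\vec a\,c\dstep q\,\vec a\,(c\,i)\\
{\to}R & p\,\vec a\dstep\lambda u.\,q\,\vec a\,u &
{\to}L & p\,\vec a\,c\dstep q'\,\vec a\,(c\,(q\,\vec a))\\
{+}R_i & p\,\vec a\dstep\pair i{q\,\vec a} &
{+}L & p\,\vec a\,c\dstep\letin{x,u}c{\ifz(x,q\,\vec a\,u,q'\,\vec a\,u)}\\
\kappa R & p\,\vec a\dstep\pair0{q\,\vec a} &
\kappa L & p\,\vec a\,c\dstep\letin{x,u}c{q\,\vec a\,u}\\
1R & p\,\vec a\dstep\lambda u.u
\end{array}
\]
The structural rules permute, copy or discard arguments. In
$\mathit{cut}$ and ${\to}L$, we call the premise with program $q$ the
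\emph{minor} premise.

A \emph{thread} along an infinite branch follows an occurrence of a type
through its successive ancestors. If it is unfolded infinitely often,
its \emph{dominant} type is the shortest fixed point type unfolded
infinitely often on it. We impose the usual \emph{progress
condition}~\cite{CD}: every infinite branch has a thread that either is
eventually on the left with a dominant $\mu$-type, or is eventually on
the right with a dominant $\nu$-type.

Let $d(\sigma)$ be the maximal depth of nesting to the left of arrows in
$\sigma$. By strict positivity, unfolding does not increase $d$. Passing
to the domain of an arrow decreases it. In particular, every thread
eventually stays on one side.

\subsection{Representable functions}

For the next lemma we use two standard facts. First, $\CA1$ proves the
$\Sigma^1_1$ axiom of choice~\cite{Sim}. Second, it proves every true
inclusion between two given $\omega$-regular languages, because it
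proves the correctness of B\"uchi complementation~\cite{KMPS}. The
progress condition of a given derivation is such an inclusion.

\begin{lemma}
\label{lm:circ}
Let $p$ be the program of a circular derivation of $N\vdash N$. Then
$\CA1$ proves that $p\,\underline m$ denotes a number for every $m$.
\end{lemma}
\begin{proof}
We express reducibility in terms of paths. Close the set of types of the
derivation under unfolding and under taking the components of $\times$,
$+$ and $\to$. The result is finite. A \emph{state} is a pair
$(a,\sigma)$ of a closed program and one of these types. The edges
between states are
\[
\begin{array}{r@{\;\longrightarrow\;}l@{\qquad}l}
(a,\sigma_0\times\sigma_1) & (a\,i,\sigma_i) & \text{for } i\in\{0,1\},\\
(a,\sigma\to\tau) & (a\,b,\tau) & \text{if }(b,\sigma)\text{ is good},\\
(a,\sigma_0+\sigma_1) & (b,\sigma_{\min(x,1)}) & \text{if } a\dstep\pair xb,\\
(a,\kappa X.\tau) & (b,\tau[\kappa X.\tau]) & \text{if } a\dstep\pair xb .
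\end{array}
\]
A state is \emph{stuck} if its type is a sum or a fixed point and its
program reaches no pair. A path is \emph{faulty} if it ends in a stuck
state, or if it is infinite and its dominant type is a $\mu$-type. A
state is \emph{good} if no faulty path starts from it.

This is a definition by recursion on $d$. At each of its finitely many
stages, goodness is $\Pi^1_1$ in the sets already defined. So the set of
good states exists in $\CA1$. By $\Sigma^1_1$ choice, fix a faulty path
from each state that is not good.

A good state is not stuck, and its successors are good. If
$a\dstep a'$, then a faulty path from $(a,\sigma)$ determines one from
$(a',\sigma)$ with the same sequence of types: replace $E[a]$ by $E[a']$
up to the first sum or fixed point, after which the two paths agree. We
make this replacement silently. The states $(\underline m,N)$ are good,
by induction on $m$. If $(a,N)$ is good, the unique maximal path from it
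is finite and ends at type $1$, so $a$ denotes a number.

Suppose now that $(p\,\underline m,N)$ is not good. We construct a
branch of the derivation. At each node we keep good arguments $\vec a$,
and a faulty path $\pi$ from the program of that node applied to
$\vec a$. Such a node cannot be a conclusion of $\mathit{id}$ or $1R$.
The other cases are as follows.
\begin{itemize}
\item At a right rule the first state of $\pi$ is not stuck, so $\pi$
  has a first edge. This edge selects a premise, and for ${\to}R$ it
  supplies a new good argument. Continue with the tail of $\pi$.
\item At ${\times}L$, ${+}L$ or $\kappa L$, replace the principal
  argument by its successor along the corresponding edge, which exists
  because the argument is good. Move to the corresponding premise and
  keep $\pi$. At a structural rule, rearrange the arguments and keep
  $\pi$.
\item At $\mathit{cut}$ or ${\to}L$, suppose first that $q\,\vec a$ is
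  good. Then the new argument, $q\,\vec a$ or $c\,(q\,\vec a)$, is good.
  Move to the premise $q'$ and keep $\pi$. Otherwise move to the minor
  premise, with the faulty path fixed for $q\,\vec a$.
\end{itemize}
This recursion is arithmetical in the sets already obtained, so the
infinite branch exists. Take a thread on it as in the progress
condition.

If the thread is eventually on the left, its arguments trace an infinite
path from a good state, up to repetitions. The dominant type of this
path is a $\mu$-type, which contradicts goodness. If the thread is
eventually on the right, then from that point on the branch enters no
minor premise. Its right-hand types therefore follow a single infinite
faulty path. Their dominant type is then a $\mu$-type, whereas that of
the thread is a $\nu$-type. This is again a contradiction. \qed
\end{proof}

The matching lower bound is known. It follows from Fact~\ref{f:id} by
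modified realizability, and it is also given by the functional
interpretation in~\cite{AT}.

\begin{fact}
\label{f:trees}
Every provably total function of $\ID_{<\omega}$ is definable in
G\"odel's $T$ extended with recursors for finitely many types of
well-founded trees, each branching over previously formed types.
\end{fact}

\begin{theorem}
\label{th:types}
For $f:\mathbb N\to\mathbb N$, the following are equivalent.
\begin{enumerate}
\item $f$ is a provably total recursive function of $\CA1$.
\item $f$ is represented by a finite derivation with strictly positive
  types.
\item $f$ is represented by a circular derivation with strictly positive
  types.
\end{enumerate}
\end{theorem}
\begin{proof}
The tree types of Fact~\ref{f:trees} have the form
$\mu X.\,1+(\sigma_1\to X)+\dots+(\sigma_k\to X)$ with closed
$\sigma_i$, and so are strictly positive. Their recursors are obtained
from iterators by pairing. With Fact~\ref{f:id}, this shows that (1)
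implies (2).

The standard translation of (co-)iterators into circular derivations
preserves the function represented~\cite{CD}. It forms new types only by
substituting closed types into subformulas of the given ones, so it
preserves strict positivity. Hence (2) implies (3). Finally, (3) implies
(1) by Lemma~\ref{lm:circ}. \qed
\end{proof}

\section{Related Work}
\label{sec:rel}

Reducibility for iterated inductive definitions goes back to
Martin-L\"of~\cite{ML}, and reducibility with parameters to
Girard~\cite{GLT}. Our treatment of co-induction follows Tiu and
Momigliano~\cite{TM}. In particular, the saturated set in
Lemma~\ref{lm:sound} is generated by the reducible programs of the
invariant, as theirs consists of the reducible derivations of the
invariant. Their definitions are stratified, which excludes
interleaving, and they do not study proof-theoretic strength. Abel and
Altenkirch~\cite{AA} prove normalization for interleaved inductive types
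by using strictly positive definitions in the meta-theory.

The closest conservativity results concern intuitionistic theories which
assert that an operator has a fixed point, without saying that it is
least or greatest. Buchholz~\cite{Buch} initiated their study. R\"uede
and Strahm~\cite{RS} used realizability to reduce strictly positive
operators to accessibility form, and our passage to universal formulas
extends that step. Arai~\cite{Arai} obtained conservativity over $\HA$
for all arithmetical sentences by cut elimination. Granberg Olsson and
Leigh~\cite{OL} gave another proof by interpretations.
Corollary~\ref{co:co} implies Arai's theorem, since a greatest fixed
point is a fixed point. The use of oracles to realize true arithmetical
formulas is due to Goodman~\cite{Good}. Liveness corresponds to the
density condition in his forcing. As we need not validate the axiom of
choice, our oracles do not have to remember their earlier answers.

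The decomposition into shapes and positions is that of the theory of
containers~\cite{AAG,IC}, where nested strictly positive types are
constructed from W-types in dependent type theory.
Section~\ref{sec:univ} is a first-order version of it, which keeps track
of the number of inductive definitions needed. The equation
$F=G\land\Acc_R$ of Lemma~\ref{lm:conj} is familiar from Dijkstra's
separation of total correctness into partial correctness and
termination~\cite{Dij}.

Curzi and Das~\cite{CD} prove the analogue of Theorem~\ref{th:types} for
all positive types, with $\CA2$ in place of $\CA1$. Lemma~\ref{lm:circ}
follows their plan of building an infinite branch from a failure of
totality. They control that branch with ordinal approximants of the
fixed points. Strict positivity lets us use a single faulty path
instead, and this keeps the argument within $\CA1$.

\section{Conclusion and Future Work}
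\label{sec:conc}

In intuitionistic arithmetic, the strength of strictly positive fixed
points is determined by the nesting of inductive definitions through
antecedents. Co-induction and alternation yield no arithmetical theorem
that accessibility predicates of the same level do not already give. The
much greater strength of the arithmetic $\mu$-calculus needs excluded
middle or occurrences that are positive without being strictly positive.

Two refinements remain open here. Our bound for circular derivations
concerns the system as a whole, and we have not determined its
level-by-level form. We have also considered only fixed points of
first-order predicates. For fixed points of predicate transformers,
positions are no longer described by a single relation on tuples, and
Section~\ref{sec:univ} would need a replacement.

\end{document}
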